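\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1.25in]{geometry}

\title{Khovanov homology detects the $(2,2n)$ torus links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\Khr}{\Kh_{\mathrm{red}}}
\newcommand{\KHI}{\mathit{KHI}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\HFL}{\widehat{\mathit{HFL}}}
\newcommand{\tD}{\tilde\Delta}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
We show that for every $n\neq 0$, Khovanov homology detects the torus link $T(2,2n)$ and its connected sum with a Hopf link, with any orientation. The homology may be reduced or unreduced, and taken over $\Z$ or over any field. We also show that knot Floer homology detects $T(2,2n)$ with any orientation.
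\end{abstract}

\maketitle

The Khovanov homology $\Kh^{h,q}(L)$ of an oriented link $L\subset S^3$ and its reduced version $\Khr^{h,q}(L)$ categorify the Jones polynomial \cite{khovanov,khovanov-patterns}. Among the links they detect are the unknot \cite{km-unknot}, the unlinks \cite{hedden-ni,batson-seed}, the trefoils \cite{bs-trefoils}, the figure eight \cite{bdlls}, and the cinquefoils \cite{bhs}. For the torus links $T(2,2n)$, detection was proved by Baldwin, Sivek and Xie \cite{bsx} when $|n|=1$, by Xie and Zhang \cite{xie-zhang} when $|n|=2$, by Martin \cite{martin} when $|n|=3$, and by Binns and Dey \cite{binns-dey} when $|n|=4,5$. The last three cases use unreduced homology over $\Z$. Here we treat all $n$ at once. For $n>0$, and with $T(2,2n)$ oriented as a positive braid closure, the homology in question is
\begin{equation}\label{eq:kh-torus}
\Khr(T(2,2n);\Z)\cong \Z_{(0,2n-1)}\oplus\bigoplus_{h=2}^{2n}\Z_{(h,2h+2n-1)},
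\end{equation}
with subscripts recording the bigrading $(h,q)$.

\begin{theorem}\label{thm:main}
Let $n\neq 0$, and let $T$ be $T(2,2n)$ or $T(2,2n)\#T(2,2)$, with any orientation. Let $R$ be $\Z$ or a field. Suppose that $L\subset S^3$ is an oriented link such that, as bigraded $R$-modules, either $\Kh(L;R)\cong\Kh(T;R)$ or $\Khr(L;R)\cong\Khr(T;R)$ for some choice of marked components. Then $L$ is isotopic to $T$ as an oriented link.
\end{theorem}

As far as we know, these are the first infinite families of non-split links whose members are each detected by Khovanov homology. The connected sum of two Hopf links was previously handled in \cite{xie-zhang}. One cannot add a further Hopf summand to the theorem, since the resulting link depends on where the sum is taken and its Khovanov homology over $\Z/2\Z$ does not; compare \cite[\S9]{binns-martin}.

For $T(2,2n)$ we need much less than the full bigraded homology. Call a link $L$ \emph{thin} if $\Khr(L;\Q)$ is supported in a single value of $\delta=q-2h$.

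\begin{theorem}\label{thm:thin}
If $L=K_1\cup K_2$ is a thin two-component link, then
\[ \dim\Khr(L;\Q)\geq 2\,|\lk(K_1,K_2)|. \]
Equality holds if and only if $L$ is, as an unoriented link, $T(2,2n)$ for some $n\neq0$.
\end{theorem}

The same argument applies to knot Floer homology.

\begin{theorem}\label{thm:hfk}
Let $T$ be $T(2,2n)$ with any orientation, where $n\neq0$. If $\HFK(L;\Z/2\Z)\cong\HFK(T;\Z/2\Z)$ as bigraded vector spaces, then $L$ is isotopic to $T$ as an oriented link.
\end{theorem}

When $T$ is oriented as the boundary of an annulus, Theorem~\ref{thm:hfk} is due to Binns and Martin \cite{binns-martin}. For the braid orientation it was known when $|n|\leq5$ \cite{binns-martin,binns-dey}.

Following Martin \cite{martin} and Binns and Dey \cite{binns-dey}, we use Dowlin's spectral sequence \cite{dowlin} to see that $L$ has thin link Floer homology, and then study the differentials which forget a component of $L$. Those papers identify the components using the Batson--Seed spectral sequence and results on knots of small rank, and they proceed by a case analysis which grows with $n$. Our main new step replaces all of this. We observe that the forgetful differentials impose a positivity condition on the multivariable Alexander polynomial, and we combine it with the Torres formula reduced modulo $t^n-1$. This gives the inequality in Theorem~\ref{thm:thin}. In the case of equality it also shows that the components are unknotted and that the coefficients of the polynomial form a permutation matrix, which the differentials then force to be diagonal or antidiagonal. We finish as in \cite{bsx}, by using instanton knot homology to find a planar Seifert surface. Playing the Torres formula against a rank bound in Floer homology is an idea from \cite{bsx}, taken further in \cite{lxz}.

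We start with what can be read directly from Khovanov homology. For $L=K_1\cup\dots\cup K_r$ we write $\ell_{ij}=\lk(K_i,K_j)$. The connecting map in the exact sequence
\[ \dots\to\Khr^{h,q+1}(L)\to\Kh^{h,q}(L)\to\Khr^{h,q-1}(L)\to\Khr^{h+1,q+1}(L)\to\cdots \]
is nilpotent and preserves $\delta$. Over a field it therefore has nonzero kernel and cokernel in every $\delta$-grading where $\Khr(L)\neq0$. It follows that $\Khr(L)$ is supported in $\delta=d$ if and only if $\Kh(L)$ is supported in $\delta=d\pm1$; compare \cite{khovanov-patterns}. Thus thinness does not depend on the marked component, and neither does this value $d$, which we call $\delta(L)$. The group $\Khr(L;\Q)$ of a thin link is determined by $\delta(L)$ and the Jones polynomial $V_L(t)$. Mirroring a link dualizes $\Khr(L;\Q)$, and reversing a component shifts its bigrading, so these operations preserve both thinness and dimension.

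\begin{proposition}\label{prop:kh}
Let $L$ and $T$ be as in Theorem~\ref{thm:main}. Then $L$ is thin, and $\Khr(L;\Q)\cong\Khr(T;\Q)$ as bigraded vector spaces. Moreover, $L$ and $T$ have the same number of components and, up to reordering, the same pairwise linking numbers.
\end{proposition}

\begin{proof}
By \eqref{eq:kh-torus} and the K\"unneth formula for connected sums \cite{khovanov-patterns}, the link $T$ has $\Khr(T;R)$ supported in $\delta=\delta(T)$ and $\Kh(T;R)$ supported in $\delta=\delta(T)\pm1$. By the universal coefficient theorem, the rational homology of $L$ vanishes in any bigrading where its homology over $R$ does. Under either hypothesis, then, $L$ is thin with $\delta(L)=\delta(T)$. We also have $V_L=V_T$, so $\Khr(L;\Q)\cong\Khr(T;\Q)$.

Evaluating the skein relation and its derivative at $t=1$ gives the standard identities
\[ V_L(1)=(-2)^{r-1},\qquad V_L'(1)=-3(-2)^{r-2}\sum_{i<j}\ell_{ij}. \]
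So $L$ and $T$ have the same number $r$ of components and the same total linking number. If $r=2$ then we are done.

Suppose that $r=3$; after mirroring both links we may take $n>0$. The reduced Lee spectral sequence starts at $\Khr(L;\Q)$, its differentials raise $h$ by one, and it converges to a four-dimensional space with generators in the homological degrees
\begin{equation}\label{eq:lee}
0,\qquad 2(\ell_{12}+\ell_{13}),\qquad 2(\ell_{12}+\ell_{23}),\qquad 2(\ell_{13}+\ell_{23}).
\end{equation}
(This is \cite[Proposition~4.3]{lee}, restricted to an eigenspace of the basepoint action on Lee's complex.) The sum of these degrees is the same for $L$ as for $T$. After a substitution $h\mapsto\pm h+c$ with $c$ even, which accounts for the orientation of $T$, the degrees for $T$ become $0,2,2n,2n+2$, and the Poincar\'e polynomial of $\Khr(L;\Q)$ in the homological grading becomes
\[ (1+u^2)\Big(1+\sum_{h=2}^{2n}u^h\Big). \]
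The coefficients of $u^{-1},u^0,u^1,u^2$ are $0,1,0,2$, and that of $u^3$ is at most $1$. Hence a generator survives in degree $0$, and another survives in degree $2$. The remaining two degrees for $L$ are even, are at most $2n+2$, and add up to $4n+2$, so they are $2n$ and $2n+2$. The list \eqref{eq:lee} is therefore the same for $L$ and $T$ up to order, and it determines the three linking numbers up to order.
\end{proof}

We next turn to link Floer homology \cite{os-links}, with coefficients in $\bK=\Z/2\Z$ or $\Q$. Over $\Q$ one has to choose a sign convention \cite{sarkar}, and like Dowlin we use that of Alishahi and Eftekhary \cite{alishahi-eftekhary}. A Heegaard diagram for $L=K_1\cup\dots\cup K_r$, with basepoints $w_i,z_i$ on $K_i$, gives a finite-dimensional complex whose differential $\partial$ counts disks avoiding the $w_i$. Its generators have a Maslov grading $M$ and Alexander gradings
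\[ A_i\in\Z+\tfrac12\textstyle\sum_{j\neq i}\ell_{ij}. \]
The differential lowers $M$ by one and does not raise any $A_i$. The part of $\partial$ which preserves every $A_i$ has homology
\[ \HFL(L)=\bigoplus_{m,a}\HFL_m(L,a),\qquad a=(a_1,\dots,a_r). \]
Remembering only $|a|=a_1+\dots+a_r$ gives $\HFK(L)$, up to a shift in $M$. We say that $\HFL(L)$ is \emph{thin} if $m-|a|$ is constant on its support.

\begin{theorem}[{\cite[Theorem~1.6]{dowlin}}]\label{thm:dowlin}
Let $\mathbf p$ consist of one point on each component of $L$. There is a spectral sequence over $\Q$ from the pointed Khovanov homology $\Kh(L,\mathbf p)$ to $\HFK$ of the mirror of $L$, which carries the grading $q-2h$ to $2(m-|a|)$ up to an overall shift.
\end{theorem}

\begin{proposition}\label{prop:hfl-thin}
If $L$ is a thin link with $r$ components, then for every orientation of $L$ the group $\HFL(L;\Q)$ is thin and has dimension at most $2^{r-1}\dim\Khr(L;\Q)$.
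\end{proposition}

\begin{proof}
We argue as in \cite{martin}. The pointed homology of \cite{bls}, in the form used in \cite{dowlin}, is computed by the iterated mapping cone of $r-1$ basepoint operators on the reduced Khovanov complex. These operators lower $\delta$ by $2$, as does the differential. So the cone is filtered by $2^{r-1}$ copies of the reduced complex, with no relative shift in $\delta$. Now apply Theorem~\ref{thm:dowlin} to the mirror of $L$, with each of its orientations.
\end{proof}

We will use the notation
\[ \{s\}=s^{1/2}-s^{-1/2},\qquad \ang{s}=s^{1/2}+s^{-1/2},\qquad [n]_s=\{s^n\}/\{s\}. \]
For $r\geq2$, let $\tD_L(t_1,\dots,t_r)=\sum_v c_vt^v$ be the multivariable Alexander polynomial, normalized so that inverting all of the variables preserves it up to sign. Reversing $K_i$ replaces $t_i$ with $t_i^{-1}$, again up to sign, and the one-variable polynomial is $\Delta_L(t)=\pm\{t\}\tD_L(t,\dots,t)$. The graded Euler characteristic of $\HFL(L)$ is
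\begin{equation}\label{eq:euler}
\sum_{m,a}(-1)^m\dim\HFL_m(L,a)\,t^a=\pm\{t_1\}\cdots\{t_r\}\,\tD_L
\end{equation}
by \cite[\S9]{os-links}. If $r=2$ and $|\ell_{12}|=n>0$, then we fix the sign of $\tD_L$ so that the Torres formulas \cite{torres} read
\begin{equation}\label{eq:torres}
\tD_L(t,1)=[n]_t\,\Delta_{K_1}(t),\qquad \tD_L(1,t)=[n]_t\,\Delta_{K_2}(t),
\end{equation}
where $\Delta_{K_i}$ is symmetric and $\Delta_{K_i}(1)=1$. The exponents here lie in $\Z+\frac{n-1}2$, which consists of $n$ classes modulo $n\Z$. Each $t^k[n]_t$ has exactly one monomial in each class, so
\begin{equation}\label{eq:classes}
\text{the coefficients of $\tD_L(1,t)$ in each class of exponents modulo $n$ add up to $1$.}
\end{equation}

Suppose that $H=\HFL(L)$ is thin. Cancelling those terms of $\partial$ which preserve every $A_i$ gives a filtered homotopy equivalent complex $(H,\partial)$. Since $\partial$ lowers $M$ by one, it must now lower $A_1+\dots+A_r$ by exactly one. Thus
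\[ \partial=\partial_1+\dots+\partial_r, \]
where $\partial_k$ lowers $A_k$ by one and preserves the other $A_i$. The formula for forgetting a component, \cite[\S7]{os-links} and \cite[Lemma~2.4]{baldwin-grigsby}, then says that
\begin{equation}\label{eq:forget}
H_*(H,\partial_k)\cong\HFL(L\smallsetminus K_k)\otimes W,
\end{equation}
with $A_i$ raised by $\ell_{ik}/2$ on the right for each $i\neq k$. Here $W\cong\bK^2$ has generators in Maslov gradings $0$ and $-1$ and Alexander grading zero. This holds over $\Q$ as well, where it is used in \cite{martin,binns-dey}. Indeed, erasing $z_k$ leaves a diagram for $L\smallsetminus K_k$ with an extra basepoint $w_k$, and with our sign convention such a basepoint contributes a factor of $W$; see \cite[\S2]{dowlin-sln}. The grading shifts do not depend on the coefficients.

We record the effect of \eqref{eq:euler} and \eqref{eq:forget} on the Poincar\'e polynomial
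\[ P_L(x_1,\dots,x_r)=\sum_a\dim\HFL(L,a)\,x^a. \]
Inequalities between polynomials are meant coefficient by coefficient.

\begin{proposition}\label{prop:positive}
Suppose that $L$ has $r\geq2$ components and that $\HFL(L;\bK)$ is thin. Then
\[ P_L=\ang{x_1}\cdots\ang{x_r}\,Q_L,\qquad\text{where}\quad Q_L=\epsilon\sum_v(-1)^{|v|+r/2}c_vx^v \]
for some sign $\epsilon$. Moreover, for each $k$ there is a constant $\gamma$ such that
\begin{equation}\label{eq:positive}
Q_L\prod_{i\neq k}\ang{x_i}\ \geq\ \sum_{m,a}\dim\HFL_m(L\smallsetminus K_k,a)\;x_k^{m-|a|+\gamma}\prod_{i\neq k}x_i^{a_i+\ell_{ik}/2}\ \geq\ 0.
\end{equation}
\end{proposition}

\begin{proof}
By thinness, the coefficient of $t^a$ in \eqref{eq:euler} is $(-1)^{|a|}\dim\HFL(L,a)$, up to a sign independent of $a$. This gives the first claim.

A generator of $\HFL_m(L\smallsetminus K_k,a)$ contributes two generators to the left side of \eqref{eq:forget}, in Maslov gradings $m$ and $m-1$ and with $A_i=a_i+\ell_{ik}/2$ for $i\neq k$. Thinness forces their $A_k$-gradings to be $m-|a|+\gamma\pm\frac12$ for a constant $\gamma$. So if $S$ denotes the sum in \eqref{eq:positive}, then $H_*(H,\partial_k)$ has Poincar\'e polynomial $\ang{x_k}S$. Letting $I\geq0$ be the Poincar\'e polynomial of the image of $\partial_k$, we have
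\[ P_L=\ang{x_k}S+(1+x_k)I, \]
and we divide by $\ang{x_k}$ to get \eqref{eq:positive}.
\end{proof}

For two-component links we picture the exponents $(i,j)$ of $t_1^it_2^j$ in the plane, so that $j$ is constant along a \emph{row} and $i$ is constant along a \emph{column}.

\begin{proposition}\label{prop:permutation}
Let $L=K_1\cup K_2$ have $|\ell_{12}|=n>0$, and suppose that $\HFL(L;\bK)$ is thin. Then $\dim\HFL(L;\bK)\geq4n$. If equality holds, then $K_1$ and $K_2$ are unknots, and
\[ \tD_L=\sum_{z\in Z}t^z,\qquad Q_L=\sum_{z\in Z}x^z \]
for a subset $Z$ of the $n\times n$ grid $\{-\frac{n-1}2,\dots,\frac{n-1}2\}^2$ which meets each row and each column of the grid exactly once. The parity of $i+j$ is the same for all $(i,j)\in Z$.
\end{proposition}

\begin{proof}
Write $Q_L=\sum_jQ_j(x_1)x_2^j$. By \eqref{eq:positive} we have $\ang{x_1}Q_j\geq0$, so the integer $Q_j(1)$ is positive whenever $Q_j\neq0$. By \eqref{eq:classes}, each of the $n$ classes modulo $n$ contains some $j$ with $Q_j\neq0$. Therefore
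\[ \dim\HFL(L)=4\sum_jQ_j(1)\geq4n. \]

Assume that equality holds. Then each class contains exactly one $j$ with $Q_j\neq0$. For this $j$ we have $Q_j(1)=1$, and also $\sum_ic_{(i,j)}=1$ by \eqref{eq:classes}. The polynomial $\ang{x_1}Q_j$ has nonnegative coefficients adding up to $2$, so it equals $x_1^b+x_1^{b'}$ for some $b\geq b'$. It is divisible by $1+x_1$, so $k=b-b'$ is odd and
\[ Q_j=x_1^{b-1/2}-x_1^{b-3/2}+\dots+x_1^{b'+1/2} \]
has $k$ terms. Undoing the alternation of signs, we see that row $j$ of $\tD_L$ has $k$ nonzero coefficients, either all $1$ or all $-1$. They add up to $1$, so $k=1$ and the only nonzero coefficient is $1$.

Thus $\tD_L=\sum_{z\in Z}t^z$ and $Q_L=\sum_{z\in Z}x^z$ for a set $Z$ of $n$ points in distinct rows. Comparing this with the definition of $Q_L$ shows that $i+j$ has constant parity on $Z$.

Now suppose that $\HFK_m(K_1,a)\neq0$. Then $\HFK_{m-2a}(K_1,-a)\neq0$ by the symmetry of knot Floer homology \cite{os-knots}. Applying \eqref{eq:positive} with $K_2$ as the forgotten component, we find that both of the monomials
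\[ x_1^{\pm a+\ell_{12}/2}\,x_2^{m-a+\gamma} \]
occur in $\ang{x_1}Q_L$. They lie in the same row, at distance $|2a|$ from each other. But each nonzero row of $\ang{x_1}Q_L$ consists of two adjacent monomials, so the integer $a$ is zero. Knot Floer homology detects the genus \cite{os-genus}, with either choice of $\bK$ (see also \cite[Theorems~1.4 and~1.5]{juhasz}), so $K_1$ is an unknot. Exchanging the roles of the components shows that $K_2$ is one too. Finally, \eqref{eq:torres} now reads $\tD_L(t,1)=\tD_L(1,t)=[n]_t$, which is the remaining claim about $Z$.
\end{proof}

It remains to identify the permutation. Our argument was suggested by the zigzag summands in Ozsv\'ath and Szab\'o's classification of thin bifiltered complexes \cite[\S12]{os-links}, although it does not require that classification.

\begin{proposition}\label{prop:diagonal}
Let $L=K_1\cup K_2$ have $|\ell_{12}|=n>0$. Suppose that for every orientation of $L$, the group $\HFL(L;\bK)$ is thin and has dimension $4n$. Then $L$ can be oriented so that $\tD_L(t_1,t_2)=[n]_{t_1/t_2}$, and hence $\tD_L(t,t)=n$.
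\end{proposition}

\begin{proof}
Fix an orientation, and let $Z$ be the set from Proposition~\ref{prop:permutation}. The symmetry of $\tD_L$ gives $Z=-Z$. Say that two points of $Z$ are \emph{neighbors} if they differ by one of the four vectors $(\pm1,\pm1)$, and call the connected components of the resulting graph \emph{segments}. Two neighbors of the same point cannot share a row or a column, so they lie on opposite sides of it. Hence each segment consists of consecutive points on a line of slope $\pm1$. We will show that $Z$ is a single segment.

Since $P_L=\ang{x_1}\ang{x_2}\sum_{z\in Z}x^z$, the support of $H=\HFL(L)$ is the union of the four-point sets
\[ B_z=z+\{-\tfrac12,\tfrac12\}^2,\qquad z\in Z. \]
If $z\neq z'$ and $z-z'=(p,p')$, then $p$ and $p'$ are nonzero integers with even sum. The taxicab distance from $B_z$ to $B_{z'}$ is $(|p|-1)+(|p'|-1)$. This is even, so it is at least $2$ unless $z$ and $z'$ are neighbors. On the other hand, $\partial_1$ and $\partial_2$ move the Alexander grading by a distance of $1$. Thus if $H_C$ denotes the part of $H$ supported on $\bigcup_{z\in C}B_z$, then
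\[ H=\bigoplus_{\text{segments }C}H_C, \]
and each summand is preserved by both $\partial_1$ and $\partial_2$.

We claim that the rightmost point of $Z$ and the top point of $Z$ lie in the same segment. Suppose first that $\ell_{12}=n$. Both components are unknots, so \eqref{eq:forget} says that $H_*(H,\partial_2)\cong\bK^2$ is supported in the column $A_1=n/2$, and that $H_*(H,\partial_1)\cong\bK^2$ is supported in the row $A_2=n/2$. The set $B_z$ meets this column only if $z$ is the rightmost point, and it meets this row only if $z$ is the top point. Let $C$ be the segment containing the rightmost point. Then $H_*(H_C,\partial_2)\cong\bK^2$ lies in a single $A_1$-grading, so the spectral sequence of the $A_1$-filtration collapses and gives $H_*(H_C,\partial)\cong\bK^2$. The spectral sequence of the $A_2$-filtration then shows that $H_*(H_C,\partial_1)\neq0$, so $C$ contains the top point. If instead $\ell_{12}=-n$, then the same reasoning puts the leftmost and bottom points in one segment, and the claim follows from $Z=-Z$.

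Reversing $K_2$ reflects $Z$ in the horizontal axis. The claim for the reoriented link therefore says that the rightmost point and the bottom point of $Z$ lie in the same segment. So one segment contains both the top and bottom points. It meets all $n$ rows, and hence it is all of $Z$. This means that $Z$ is one of the two diagonals of the grid, so that $\tD_L$ is $[n]_{t_1/t_2}$ or $[n]_{t_1t_2}$. In the second case we reverse $K_2$.
\end{proof}

To pass from the Alexander polynomial to a Seifert surface, we use the instanton knot homology $\KHI(L)=\bigoplus_j\KHI(L,j)$ of Kronheimer and Mrowka \cite{km-excision,km-alexander}. We need three of its properties.

\begin{theorem}\label{thm:khi}
Let $L\subset S^3$ be an oriented link with $r$ components.
\begin{enumerate}
\item \cite[Theorem~5.4]{xie} We have $\dim\KHI(L)\leq2^{r-1}\dim\Khr(L;\Q)$.
\item \cite[Theorem~3.6]{km-alexander} We have $\sum_j\chi(\KHI(L,j))\,t^j=\pm\{t\}^{r-1}\Delta_L(t)$.
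\item \cite{km-excision,bsx} If $\Delta_L(t)\neq0$, then the largest $j$ with $\KHI(L,j)\neq0$ is $g+r-1$, where $g$ is the least genus of a Seifert surface for $L$.
\end{enumerate}
\end{theorem}

The bound in \cite{xie} is the rank of the homology of a Koszul complex built from $2^{r-1}$ copies of $\Khr(L;\Z)$, and (1) is an immediate consequence. The extension of (3) from knots to links appears in the proof of the main theorem of \cite{bsx}. The hypothesis $\Delta_L\neq0$ ensures that the complement of $L$ is irreducible and that every Seifert surface is connected.

\begin{proposition}\label{prop:planar}
Let $L$ be an oriented link with $r\geq2$ components. Suppose that for some $n>0$ we have $\tD_L(t,\dots,t)=\pm n\{t\}^{r-2}$ and $\dim\Khr(L;\Q)\leq2^{r-1}n$. Then $L$ bounds a connected Seifert surface of genus zero.
\end{proposition}

\begin{proof}
The graded Euler characteristic of $\KHI(L)$ is $\pm n\{t\}^{2r-2}$. Its top degree is $r-1$, and the absolute values of its coefficients add up to $4^{r-1}n$. Since $\dim\KHI(L)\leq4^{r-1}n$, these coefficients account for all of $\KHI(L)$. The top grading of $\KHI(L)$ is thus $r-1$, and so $g=0$.
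\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Let $n=|\ell_{12}|$. If $n=0$ then the inequality is strict, because $V_L(1)\neq0$. Otherwise, Propositions~\ref{prop:hfl-thin} and~\ref{prop:permutation} give
\[ 4n\leq\dim\HFL(L;\Q)\leq2\dim\Khr(L;\Q) \]
for every orientation of $L$, which proves the inequality. If $\dim\Khr(L;\Q)=2n$, then the components of $L$ are unknots by Proposition~\ref{prop:permutation}, and some orientation of $L$ bounds an annulus by Propositions~\ref{prop:diagonal} and~\ref{prop:planar}. So $L$ consists of an unknot and its pushoff with framing $\pm n$, which is to say that $L=T(2,\pm2n)$. Conversely, these links attain equality by \eqref{eq:kh-torus}.
\end{proof}

To keep track of orientations, let $n>0$ and view $T(2,2n)$ as the link of the singularity $\{w=\pm z^n\}\subset\mathbb C^2$. The map $w\mapsto-w$ exchanges the components, and complex conjugation reverses both of them. Hence $T(2,2n)$ has at most two orientations up to isotopy, and for each of them some isotopy exchanges the oriented components. In particular the connected sums in Theorem~\ref{thm:main} do not depend on which components are joined. By \eqref{eq:kh-torus}, the braid orientation has $\delta=2n-1$. Reversing a component shifts $(h,q)$ by $(-2n,-6n)$, giving $\delta=-1$, and the two mirror images have $\delta=1-2n$ and $\delta=1$. When $n=1$ there are only two oriented links on this list, namely the two Hopf links. So for each $n$,
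\begin{equation}\label{eq:orientations}
\text{the oriented links underlain by $T(2,\pm2n)$ are distinguished by $\delta$.}
\end{equation}
In each case $\delta$ is minus the signature.

\begin{proof}[Proof of Theorem~\ref{thm:hfk}]
After mirroring both links we may take $n>0$. Since $T$ is alternating and non-split, $\HFK(T)$ is supported on a single diagonal, which determines the signature of $T$ \cite[Theorem~4.1]{os-alternating}. We have $\tD_T=[n]_{t_1t_2^{\pm1}}$, so $\dim\HFK(T)=4n$ by Proposition~\ref{prop:positive}.

If $L$ has $r$ components, then $\HFK(L)$ has Euler characteristic $\pm\{t\}^{r-1}\Delta_L(t)$. At $t=1$ this is nonzero if $r=1$, and in general it vanishes to order at least $2r-2$, since $\{t\}^{r-1}$ divides $\Delta_L(t)$. For $T$ it vanishes to order exactly two. Thus $r=2$ and $\tD_L(t,t)=\pm\tD_T(t,t)$, and setting $t=1$ gives $|\ell_{12}|=n$.

Reversing $K_2$ regrades $\HFL(L)$ by $(m,a_1,a_2)\mapsto(m-2a_2+\ell_{12},a_1,-a_2)$ \cite[\S8]{os-links}, and likewise for $K_1$. So $\HFL(L)$ is thin of dimension $4n$ for every orientation. By Propositions~\ref{prop:permutation} and~\ref{prop:diagonal}, the components of $L$ are unknots, and for some orientation $\HFK(L)$ has Euler characteristic $\pm n\{t\}^2$. Being thin, it then has top Alexander grading $1$. This grading equals $\frac12(2-\chi)$, where $\chi$ is the maximal Euler characteristic of a Seifert surface \cite[Theorem~1.1]{ni}. As $\ell_{12}\neq0$, such a surface is connected, and so it is an annulus. Therefore $L$ is $T(2,\pm2n)$ with some orientation. It has the same signature as $T$, so $L=T$ by \eqref{eq:orientations}.
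\end{proof}

For the connected sums we repeat the count of Proposition~\ref{prop:permutation} with one more variable. When $L$ has three components, the Torres formula \cite{torres} takes the form
\begin{equation}\label{eq:torres3}
\tD_L\big|_{t_k=1}=\pm\big\{t_i^{\ell_{ik}}t_j^{\ell_{jk}}\big\}\,\tD_{K_i\cup K_j}(t_i,t_j),
\end{equation}
where $i,j,k$ are distinct.

\begin{proposition}\label{prop:three}
Let $L=K_1\cup K_2\cup K_3$ be a thin link with $|\ell_{12}|=n>0$, $|\ell_{13}|=1$, and $\ell_{23}=0$. If $\dim\Khr(L;\Q)=4n$, then $L$ is the connected sum of $T(2,\pm2n)$ and a Hopf link.
\end{proposition}

\begin{proof}
Let $L'=K_1\cup K_2$. We first show that for any orientation of $L$,
\begin{equation}\label{eq:product}
\tD_L(t_1,t_2,t_3)=\pm\{t_1\}\,\tD_{L'}(t_1,t_2).
\end{equation}
By Proposition~\ref{prop:hfl-thin}, the group $\HFL(L;\Q)$ is thin of dimension at most $16n$, so $Q_L(1,1,1)\leq2n$. Expand in powers of the second variable:
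\[ \tD_L=\sum_jD_j(t_1,t_3)\,t_2^j,\qquad Q_L=\sum_jQ_j(x_1,x_3)\,x_2^j,\qquad \tD_{L'}=\sum_jd_j(t_1)\,t_2^j. \]
By \eqref{eq:torres3} we can choose the sign of $\tD_L$ so that $D_j(t_1,1)=\{t_1\}d_j(t_1)$ for all $j$. Then \eqref{eq:classes} shows that the set $J$ of indices $j$ with $D_j\neq0$ meets every class modulo $n$. For $j\in J$ the integer $Q_j(1,1)$ is positive, since $\ang{x_1}\ang{x_3}Q_j\geq0$ by \eqref{eq:positive}, and it is even, since $D_j(1,1)=0$. These integers add up to at most $2n$. It follows that $J$ meets each class exactly once, that $Q_L(1,1,1)=2n$, and that
\[ Q_j(1,1)=2,\qquad d_j(1)=1\qquad\text{for all }j\in J. \]

By \eqref{eq:torres3}, the polynomial $\tD_L(1,t_2,t_3)$ is a multiple of $\{t_2^{\ell_{12}}t_3^{\ell_{13}}\}$. Any nonzero such multiple involves two different powers of $t_2$ whose exponents agree modulo $n$. Our description of $J$ rules this out, so $\tD_L(1,t_2,t_3)=0$. For $j\in J$ we can therefore write
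\[ D_j=\{t_1\}F_j,\qquad Q_j=\ang{x_1}G_j, \]
where $F_j$ and $G_j$ have integer coefficients, differ by an alternation of signs, and satisfy $F_j(1,1)=G_j(1,1)=1$.

Fix $j\in J$, and write $\ang{x_3}G_j=\sum_bg_b(x_1)x_3^b$. We have $\ang{x_1}^2g_b\geq0$, so $g_b(1)\geq1$ whenever $g_b\neq0$. At least two of the $g_b$ are nonzero, and $\sum_bg_b(1)=2$. So exactly two are nonzero, say $g_b$ and $g_{b'}$ with $b>b'$, and both take the value $1$ at $x_1=1$. Divisibility by $1+x_3$ now forces $g_b=g_{b'}$ and $b-b'$ to be odd. Dividing by $\ang{x_3}$ and undoing the alternation of signs gives
\[ F_j=f(t_1)\big(t_3^{b-1/2}+t_3^{b-3/2}+\dots+t_3^{b'+1/2}\big) \]
for some $f$ with integer coefficients. Then $1=F_j(1,1)=(b-b')f(1)$, so $b-b'=1$. Hence $F_j=d_j(t_1)t_3^{e_j}$ for some exponent $e_j$.

We now apply \eqref{eq:torres3} with $t_2=1$, divide by $\{t_1\}$, and set $t_1=1$ to get
\[ \sum_{j\in J}t_3^{e_j}=\pm n\,\tD_{K_1\cup K_3}(1,t_3). \]
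The left side is a sum of $n$ monomials, and its coefficients are divisible by $n$, so the $e_j$ are all equal. By the symmetry of $\tD_L$ they are zero, which proves \eqref{eq:product}.

In particular $Q_L$ does not involve $x_3$. Applying \eqref{eq:positive} with $k=3$, we see that $m-|a|$ is constant on the support of $\HFL(L';\Q)$, so this group is thin. Moreover $Q_L=\ang{x_1}Q_{L'}$ by \eqref{eq:product}, so its dimension is $4Q_{L'}(1,1)=4n$. This is true for every orientation, so Proposition~\ref{prop:diagonal} lets us orient $L'$ so that $\tD_{L'}(t,t)=n$. For either orientation of $K_3$ we then have $\tD_L(t,t,t)=\pm n\{t\}$, and so by Proposition~\ref{prop:planar} both of the resulting oriented links bound pairs of pants.

Let $X$ be the exterior of $L$. It is irreducible and has incompressible boundary, since $L$ is not split. Let $\alpha_1,\alpha_2,\alpha_3\in H_2(X,\partial X)$ be dual to the meridians. The two pairs of pants represent $\alpha_1+\alpha_2\pm\alpha_3$, so the Thurston norm \cite{thurston} satisfies
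\[ 2\|\alpha_3\|\leq\|\alpha_1+\alpha_2+\alpha_3\|+\|\alpha_1+\alpha_2-\alpha_3\|\leq2. \]
Take a norm-minimizing surface $\Sigma$ representing $\alpha_3$. We may assume that it has no sphere or disk components, and that on each torus of $\partial X$ its boundary curves are essential and coherently oriented. Since $|\ell_{13}|=1$ and $\ell_{23}=0$, its boundary then consists of one longitude of $K_3$ and one meridian of $K_1$. Thus $\|\alpha_3\|=-\chi(\Sigma)$ is even, hence zero, and these two curves cobound an annulus in $\Sigma$. Capping off the meridian, we obtain a disk bounded by $K_3$ which meets $L'$ transversely in one point.

So $L$ is the connected sum of $L'$ and a Hopf link. By the K\"unneth formula, $L'$ is thin with $\dim\Khr(L';\Q)=2n$, and Theorem~\ref{thm:thin} shows that $L'=T(2,\pm2n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After mirroring both links we may take $n>0$. By Proposition~\ref{prop:kh}, the link $L$ is thin with $\delta(L)=\delta(T)$, and it has the same number of components, linking numbers, and value of $\dim\Khr(\,\cdot\,;\Q)$ as $T$.

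If $T$ is $T(2,2n)$, then Theorem~\ref{thm:thin} says that $L$ is $T(2,\pm2n)$ with some orientation, and so $L=T$ by \eqref{eq:orientations}.

Otherwise $T=T_0\#T_1$, where $T_0$ is an oriented $T(2,2n)$ and $T_1$ is an oriented Hopf link. By Proposition~\ref{prop:three} we have $L=L_0\#L_1$, where $L_0$ is an oriented $T(2,\pm2n)$ and $L_1$ is an oriented Hopf link. If $n=1$, then the linking numbers determine the two summands up to order. If $n>1$, then the linking numbers show that $L_1=T_1$. Since $\delta$ is additive under connected sums, we get $\delta(L_0)=\delta(T_0)$, and hence $L_0=T_0$ by \eqref{eq:orientations}. In both cases $L=T$.
\end{proof}

\end{document}
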